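\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
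\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\tqed}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad$\triangleleft$}

\begin{document}

\title{Exact fixed point degrees in the equivariant stable stems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balderrama, Hou, and Zhang computed the fixed point degrees of stable $C_{p^n}$-maps $S^V\to S^0$ for $V$ fixed point free. At odd primes, we treat arbitrary virtual representations. A closed formula gives the image of the geometric fixed point map whenever the equivariant stem has rank one, and in rank $r$ it gives the lattice of degrees up to index $p^{r-1}$. For every abelian $p$-group, the same formula gives the exact image of $\Phi^G$ for a set of virtual representations of density one. It fails in a specific degree for $C_3\times C_3$, and by an unbounded amount for every nonabelian $p$-group. We also extend the basis of Balderrama, Hou, and Zhang to representations of $C_{p^n}$ which are not fixed point free, outside an explicit set of residue classes.
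\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fixed point degrees for cyclic groups}

Let $\alpha$ be a virtual representation of a finite group $G$. A stable equivariant map $y\colon S^\alpha\to S^0$ has an integer degree $\Phi^Hy$ at every subgroup in
\[
\cZ(\alpha)=\{H\subset G:|\alpha^H|=0\}.
\]
These degrees determine $y\in\pi_\alpha S_G$ up to torsion. Describing the torsion-free part of the equivariant stable stems therefore amounts to answering the following.

\begin{question}[{see \cite[Question 1.1.1]{BHZ}}]\label{q:main}
Which integers occur as $\Phi^Hy$? More precisely, what is the image of the map $\deg=(\Phi^H)_H\colon\pi_\alpha S_G\to\bigoplus_{H\in\cZ(\alpha)}\bbZ$?
\tqed
\end{question}

Landweber \cite{Lan} answered this for $C_2$, proving a conjecture of Bredon, and Iriye \cite{Iri} answered it for $C_p$. The case where $|\alpha^K|\leq0$ for all $K$ is classical \cite{tDP,Tor}. The main theorem of Balderrama, Hou, and Zhang \cite[Theorem 1.1.2]{BHZ} gives a basis for the image when $G=C_{p^n}$ and $\alpha$ is a sum of faithful characters. Their proof goes through the Adams conjecture, which needs $S^\alpha$ to be a space, and they ask what happens even for actual representations that are not fixed point free. More recently, the equivariant periodicity theorem of Burklund, Hausmann, Levy, and Meier \cite{BHLM} has addressed the asymptotic form of the question for all finite groups, in which $\alpha$ may be replaced by an unspecified multiple.

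This paper gives exact answers. Throughout, $p$ is an odd prime.

\begin{defn}\label{def:mu}
Let $G$ be a $p$-group and suppose $|\alpha^G|=0$. Define $v(\alpha)=v_G(\alpha)$ by
\[
\operatorname{Im}(\Phi^G\colon\pi_\alpha S_G\to\bbZ)=p^{v(\alpha)}\bbZ.
\]
Regard $\alpha$ as a virtual complex representation, and let $m_\chi$ be the multiplicity in it of a character $\chi\in\widehat G=\Hom(G,\bbC^\times)$. For a cyclic subgroup $C\subset\widehat G$, set
\[
\lambda_C(\alpha)=\sum_{1\neq\chi\in C}\frac{m_\chi}{\varphi(\ord\chi)},
\]
where $\varphi$ is the totient function. Finally, let $\mu(\alpha)$ be the least integer $s\geq0$ such that $s\geq\lambda_C(\alpha)+\frac1{p-1}$ for all $C\neq1$.
\tqed
\end{defn}

\begin{theorem}\label{thm:cyclic}
Let $G=C_{p^n}$, and let $\alpha$ be any virtual representation for which $\cZ(\alpha)$ has $r\geq1$ elements. Then the image of $\deg$ contains
\[
\bigoplus_{H\in\cZ(\alpha)}|G:H|\cdot p^{\mu(\res_H\alpha)}\,\bbZ
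\]
as a subgroup of index dividing $p^{r-1}$. In particular, this is the exact image whenever $\pi_\alpha S_G$ has rank one.
\tqed
\end{theorem}

\begin{ex}
Suppose that $\alpha$ contains, in total, $m_i\in\bbZ$ characters of order $p^i$ for $1\leq i\leq n$, and no trivial character. If none of the partial sums $m_1+\cdots+m_l$ vanishes, then
\[
v(\alpha)=\max\left(0,\ \max_{1\leq l\leq n}\ceil{\frac{1}{p-1}\left(1+m_1+\frac{m_2}{p}+\cdots+\frac{m_l}{p^{l-1}}\right)}\right).
\]
For $n=1$ this is Iriye's theorem.
\tqed
\end{ex}

\begin{ex}
Let $n\geq2$, let $L$ be a faithful character, and let $V$ be a sum of nontrivial characters, at least one of order $p$. Let $b$ be the sum of the orders of their kernels. For $k\neq\dim_\bbC V$, there is a stable map $S^{kL}\to S^V$ of degree one on $G$-fixed points if and only if
\[
k\leq b-p^{n-1}.
\]
This solves the stable form of a Borsuk--Ulam problem studied by Stolz \cite{Sto} and Meyer \cite{Mey}. For maps of spaces $S(kL)\to S(V)$, Crabb \cite{Cra} proves the necessary condition $k\leq b-p^{n-1}+1$, which he credits to Ohashi, and the sufficient condition $k\leq b-n(n+1)p^{n-1}+\frac{p^n-1}{p-1}$.
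\tqed
\end{ex}

For actual representations, we can decide most of the factors of $p$ left open by Theorem \ref{thm:cyclic}.

\begin{theorem}\label{thm:actual}
Let $V$ be a nonempty sum of nontrivial characters of $C_{p^n}$. Let $j$ be the largest integer with $V^{C_{p^j}}\neq0$, and let $\kappa$ be $p^j$ plus the sum of the orders of the kernels of these characters. Put $\delta_s=(s-j-1)\varphi(p^j)$ if $j>0$, and $\delta_s=0$ if $j=0$. Write $(\deg y)(i)=\Phi^{C_{p^i}}y$ for $j<i\leq n$.

The image of $\deg$ has a basis $f_{j+1},\ldots,f_n$ with $f_s(i)=0$ for $i>s$ and $f_s(s)=p^{n-s+v_s}$, where
\[
\ceil{\frac{\kappa}{\varphi(p^s)}}\leq v_s\leq\ceil{\frac{\kappa+\delta_s}{\varphi(p^s)}}.
\]
Whenever $v_s$ equals the upper bound, one may take
\[
f_s(i)=p^{\,n-s+p^{s-i}v_s}\qquad(j<i\leq s).
\]
The upper bound is attained if $s=j+2$ and $p\nmid1+\dim_\bbC V^{C_{p^j}}$.
\tqed
\end{theorem}

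When $j=0$ the two bounds coincide, and we recover \cite[Theorem 1.1.2]{BHZ} at odd primes. When $j>0$ they coincide except on a proportion $(s-j-1)/p^{s-j}$ of the residue classes of $\kappa$ modulo $\varphi(p^s)$, where they differ by one. The last assertion shows that the correction $\delta_s$ cannot be omitted.

\subsection{Fixed point degrees for abelian groups}

The formula $v=\mu$ is not special to cyclic groups.

\begin{theorem}\label{thm:abelian}
For each abelian $p$-group $G$ there is a constant $M\geq1$ such that the following hold for every virtual representation $\alpha$ with $|\alpha^G|=0$.
\begin{enumerate}
\item $\mu(\alpha)-1\leq v(\alpha)\leq\mu(\alpha)+M$.
\item Suppose that a cyclic subgroup $C\subset\widehat G$ satisfies $\lambda_C(\alpha)\geq\lambda_D(\alpha)+M$ for all cyclic $D\neq C$, and let $N$ be the common kernel of the characters in $C$. If $|\alpha^H|\neq0$ for all $N\subset H\subsetneq G$, then
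\[
v(\alpha)=\mu(\alpha).\tag*{$\triangleleft$}
\]
\end{enumerate}
\end{theorem}

Part (2) applies outside a bounded neighborhood of finitely many hyperplanes, and so to a set of $\alpha$ of density one. By Lemma \ref{lem:basic}, the theorem also computes the $p$-part of the image of $\Phi^G$ for any finite group whose largest $p$-quotient is abelian. One might hope to remove the margin $M$, or the assumption that $G$ is abelian. Neither is possible.

\begin{prop}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item Let $G=C_3\times C_3$, and let $V=3(\chi_1+\cdots+\chi_4)$ for nontrivial characters $\chi_i$ with distinct kernels. Then $V^H\neq0$ for all proper $H$, but $v(V)>\mu(V)=2$.
\item Let $G$ be a nonabelian $p$-group and $V$ an irreducible complex representation of dimension greater than one. For any $\alpha$ with $|\alpha^G|=0$, the numbers $\lambda_C(\alpha+kV)$ are independent of $k$, but $v(\alpha+kV)\to\infty$.\tqed
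\end{enumerate}
\end{prop}

\begin{rmk}
The closest work to Theorem \ref{thm:abelian} is \cite[Theorem 1.10]{BHLM}, which gives a numerical criterion for self maps of a finite $G$-spectrum to exist in some multiple of a given degree. The linear forms $\lambda_C$ appear in that criterion, and an estimate like part (1) can be extracted from it. We do not claim the growth rate of $v$ as new. Our contribution is the exact value, for which one needs self maps in the given degree itself. The proofs here do not use \cite{BHLM}.
\tqed
\end{rmk}

The lower bounds come from equivariant $K$-theory, in the usual way. For the upper bounds we construct $v_1$-self maps of the smallest possible degrees on a single two-cell $C_{p^n}$-spectrum. This needs only the stable stems through dimension $2p-2$. Other explicit equivariant $v_1$-self maps appear in \cite{BC,BHZ2}. To pass to abelian groups, we divide powers of these maps by further Euler classes, using Adams vanishing lines. Playing the Adams filtration of an Euler class against a vanishing line is an idea of Stolz \cite{Sto}. The complexes which supply our vanishing lines are built with Jeff Smith's idempotents \cite{HS,Rav}, applied to lens spaces as in Kuhn and Lloyd \cite{KL}.

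We do not treat $p=2$, and we leave the following open.

\begin{question}
For virtual representations of $C_{p^n}$, does $K$-theory decide the remaining $r-1$ factors of $p$ in Theorem \ref{thm:cyclic}? Can the margin in Theorem \ref{thm:abelian}(2) be removed for groups of rank two when $p\geq5$?
\tqed
\end{question}

\subsection{Notation}

\begin{itemize}
\item $|\alpha|$ is the real dimension of $\alpha$, and $\nu$ is the valuation with $\nu(p)=1$.
\item $\otimes$ is the smash product, $D$ is duality, and ``finite'' means compact.
\item $S(U)$ is the unit sphere in $U$, and $a_U\colon S^0\to S^U$ is the Euler class. A map out of $X$ is divisible by $a_U$ exactly when its restriction to $S(U)_+\otimes X$ is null.
\item $\Psi_i$ is the $p^i$th cyclotomic polynomial, $e_i=\varphi(p^i)$ is its degree, and $\zeta_i$ is a root.
\item $H^*$ is mod $p$ cohomology, and $\cA$ is the Steenrod algebra.
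\end{itemize}

\section{Bounds from equivariant $K$-theory}

This section contains the algebraic half of the paper. After some reductions, we prove the lower bounds in Subsection \ref{ssec:lower} and Theorem \ref{thm:actual} in Subsection \ref{ssec:actual}.

\subsection{Reductions}

Let $G$ be a $p$-group. If $\cZ(\alpha)$ is nonempty, then every $|\alpha^H|$ is even and $\alpha$ underlies a virtual complex representation. After inverting $p$, the category of $G$-spectra splits by geometric fixed points. Hence $\Phi^G$ becomes surjective, as does $\deg$ when $G$ is abelian. We may therefore localize at $p$, and do so from now on.

For a character $\chi$ and $d>0$ prime to $p$, the power map $S^\chi\to S^{\chi^d}$ is an equivalence. It carries $a_\chi$ to $a_{\chi^d}$, and has degree one at each subgroup on which $\chi$ is nontrivial. We write $\alpha\sim\alpha'$ if $\alpha'$ is obtained from $\alpha$ by such replacements, and identify the two spheres.

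\begin{lemma}\label{lem:basic}
Suppose $|\alpha^G|=|\beta^G|=0$.
\begin{enumerate}
\item $v(\alpha+\beta)\leq v(\alpha)+v(\beta)$.
\item $v_G(\alpha)\geq v_{G/N}(\alpha^N)$ for every normal subgroup $N$.
\item If $G$ is any finite group and $G/N$ is its largest $p$-quotient, then the image of $\Phi^G$ on $\pi_\alpha S_G$ is $p$-locally generated by $p^{v_{G/N}(\alpha^N)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), multiply maps. For (2) and one inclusion in (3), take $N$-geometric fixed points. For the other inclusion, use Dress's idempotent $\epsilon\in A(G)_{(p)}$ \cite[Chapter 1]{tD}, which has mark $1$ at the subgroups containing $N$ and mark $0$ elsewhere. If $U^N=0$, then $a_U$ is invertible on $\epsilon S_G$. So $\epsilon$ times the inflation of any element of $\pi_{\alpha^N}S_{G/N}$ can be moved to degree $\alpha$ without changing $\Phi^G$.
\end{proof}

\subsection{Lower bounds}\label{ssec:lower}

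Let $G=C_{p^n}$, with representation ring $\bbZ[L]/(L^{p^n}-1)$. The Hurewicz image of $y\in\pi_\alpha S_G$ in $\pi_\alpha KU_G$ has the form $u\beta_\alpha$, where $\beta_\alpha$ is the Bott class and $u$ is a polynomial in $L$. Let $H=C_{p^i}$ be generated by $h$, with $L(h)=\zeta_i$. The ring $\pi_*\Phi^HKU_G$ is torsion-free. The map $\Phi^H$ sends $u$ to $u(\zeta_i)$, and sends $\beta_\chi$ to $1-\chi(h)$ when $\chi|_H\neq1$; see \cite[Proposition 7.7.7]{tD}. As the nonzero stems are torsion, we obtain
\begin{equation}\label{eq:character}
u(\zeta_i)=0\quad\text{if }H\notin\cZ(\alpha),\qquad
\Phi^Hy=u(\zeta_i)\prod_{\chi|_H\neq1}(1-\chi(h))^{m_\chi}\quad\text{if }H\in\cZ(\alpha).
\end{equation}

\begin{lemma}\label{lem:lower}
Let $H\in\cZ(\alpha)$, and suppose that $\Phi^Ky=0$ for all $K\in\cZ(\alpha)$ properly containing $H$. Let $C\subset\widehat H$ be a subgroup, with common kernel $N$. Then
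\[
\nu(\Phi^Hy)\geq\nu(|G:H|)+\lambda_C(\res_H\alpha).
\]
If $C\neq1$ and $\cZ(\alpha)$ contains no $K$ with $N\subset K\subsetneq H$, then $\frac1{p-1}$ may be added to the right side.
\end{lemma}
\begin{proof}
Replacing $y$ by $\Phi^Ny$, we may assume that $N$ is trivial. Write $H=C_{p^i}$. The product in \eqref{eq:character} has valuation $\lambda_C(\res_H\alpha)$. The polynomial $u$ vanishes at $\zeta_l$ for $i<l\leq n$, so it is divisible by $\Psi_{i+1}\cdots\Psi_n$. This product takes the value $p^{n-i}$ at $\zeta_i$, which gives the first bound. Under the additional hypothesis, $u$ is divisible by $(L^{p^{i-1}}-1)\Psi_{i+1}\cdots\Psi_n$. The new factor has valuation $\frac1{p-1}$ at $\zeta_i$.
\end{proof}

\subsection{Actual representations}\label{ssec:actual}

We use the following consequence of the Adams and Segal conjectures, proved in \cite[\S2.2]{BHZ}. If $V$ is an actual representation, then $\bbZ_p\otimes\pi_VS_G$ surjects onto the subgroup of $\bbZ_p\otimes\pi_VKU_G$ fixed by the Adams operations $\psi^\ell$ with $p\nmid\ell$.

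\begin{proof}[Proof of Theorem \ref{thm:actual}]
Put $d_i=\dim_\bbC V^{C_{p^i}}$ and $E=\prod_{i\leq j}\Psi_i^{d_i+1}$. This polynomial has degree $\kappa$. Define
\[
R_s=\bbZ_p[L]/(\Psi_{j+1}\cdots\Psi_s)\subset\prod_{j<i\leq s}\bbZ_p[\zeta_i],
\qquad
\Lambda_s=ER_s\cap\bbZ_p^{s-j}.
\]
On geometric fixed points, $\psi^\ell$ acts by Galois conjugation times $\ell^{d_i}$. So $u\beta_V$ is fixed if and only if $u(\zeta_i)=0$ for $i\leq j$ and the degrees \eqref{eq:character} lie in $\bbQ_p$ for $i>j$. The first condition says that $\Psi_0\cdots\Psi_j$ divides $u$. Moreover, $\prod(1-\chi)^{m_\chi}$ is a unit multiple of $\prod_{i\leq j}\Psi_i^{d_i}$. Thus the image of $\deg$, tensored with $\bbZ_p$, is $\Lambda_n$.

An element $Eu\in\Lambda_s$ has last coordinate zero exactly when $\Psi_s$ divides $u$. Since $\Psi_s(\zeta_i)=p$ for $i<s$, these elements form $p\Lambda_{s-1}$, extended by zero. Choose $x_s\in\Lambda_s$ with last coordinate $p^{v_s}$, where $v_s$ is as small as possible. As $\Lambda_s$ has finite index, we may take $x_s$ to have integer coordinates. Then the functions $f_s=p^{n-s}x_s$ form a basis. The lower bound on $v_s$ holds because $\nu(E(\zeta_s))=\kappa/e_s$.

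For the upper bound, put $t=L-1$. We claim that
\begin{equation}\label{eq:ideal}
t^{\kappa+\delta_s}\in ER_s.
\end{equation}
If $j=0$, then $E=t^\kappa$. Otherwise, write $\Psi_i=t^{e_i}+p\theta_i$ for $i\geq1$. The polynomial $\theta_i$ is congruent to $1$ modulo $t$, so it is a unit in the local ring $R_s$. Put $w=p/t^{e_j}\in R_s[1/p]$. Then
\[
\prod_{j<i\leq s}(\theta_iw+t^{e_i-e_j})=0,
\]
so the ring $R_s[w]$ is spanned over $R_s$ by $1,w,\ldots,w^{s-j-1}$. It follows that $t^{\delta_s}R_s[w]\subset R_s$. Each coordinate of $w$ has positive valuation, so
\begin{equation}\label{eq:unit}
E/t^\kappa=\prod_{1\leq i\leq j}(1+wt^{e_j-e_i}\theta_i)^{d_i+1}
\end{equation}
is a unit in $R_s[w]$. This proves \eqref{eq:ideal}.

Let $\eta=\prod(1-L^a)$, the product being over $0<a<p^s$ prime to $p$. This is a unit multiple of $t^{e_s}$, and its $i$th coordinate is $p^{p^{s-i}}$. By \eqref{eq:ideal}, we have $\eta^v\in\Lambda_s$ whenever $ve_s\geq\kappa+\delta_s$. This gives the upper bound and the stated choice of $f_s$.

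Finally, let $j>0$, $s=j+2$, and $p\nmid d_j+1$. The ring $R_s$ consists of the pairs which agree in $\bbF_p[t]/(t^e)$, where $e=e_{j+1}$. Suppose that $a=v_se_s-\kappa$ is less than $e_j$. Write $x_s=(c,1)\eta^{v_s}$ with $c\in\bbQ_p$, so that $(c,1)t^{a+\kappa}/E\in R_s$. As $a<e$, this forces $c\in\bbZ_p$. In $\bbF_p[t]/(t^e)$, the second coordinate of $w$ vanishes and the first has order $e-e_j$. By \eqref{eq:unit}, we obtain
\[
ct^a\bigl(1-(d_j+1)w+\text{terms of higher order}\bigr)=t^a\quad\text{in }\bbF_p[t]/(t^e).
\]
This is impossible, since $a+e-e_j<e$. Hence $v_se_s\geq\kappa+e_j=\kappa+\delta_s$.
\end{proof}

\section{Self maps for cyclic groups}

We first list the degrees in which self maps are needed. We then construct them for cyclic groups and deduce Theorem \ref{thm:cyclic}.

\subsection{The basic degrees}

Let $G$ be an abelian $p$-group, and choose a generator $\chi_C$ of each cyclic subgroup $C\subset\widehat G$.

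\begin{defn}
Let $U_C$ be the sum of the nontrivial characters $\psi$ with $\psi^p=\chi_C$. Put
\[
(g_C,\gamma_C)=\begin{cases}(a_{\chi_C},\ U_C-\chi_C)&C\neq1,\\(p,\ U_C)&C=1.\end{cases}
\]
Thus a quotient of $g_C$ by $a_{U_C}$ would have degree $\gamma_C$.
\tqed
\end{defn}

\begin{lemma}\label{lem:coordinates}
If $|\alpha^G|=0$ and $s\in\bbZ$, then the numbers $k_C=\varphi(|C|)(s-\lambda_C(\alpha))$ are integers, $k_1=s$, and $\alpha\sim\sum_Ck_C\gamma_C$.
\end{lemma}
\begin{proof}
The first two claims are clear. The numbers $\lambda_D(\alpha)$ determine $\alpha$ up to $\sim$, by induction on $|D|$, so it suffices to compare them. For $D\neq1$ we have $\lambda_D(\gamma_1)=1$. Let $C\neq1$. If $C\subsetneq D$, then $D$ contains exactly $p$ summands of $U_C$, each of order $p|C|$, and their contribution cancels that of $\chi_C$. If $C\not\subset D$, then nothing contributes. So $\lambda_D(\gamma_C)$ is $-1/\varphi(|C|)$ for $D=C$ and zero otherwise. Therefore $\lambda_D(\sum_Ck_C\gamma_C)=s-k_D/\varphi(|D|)=\lambda_D(\alpha)$.
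\end{proof}

\subsection{A two-cell complex}

Now let $G=C_{p^n}$ with $n\geq1$. Fix a faithful character $L_n$, and take $L_m=L_n^{p^{n-m}}$ as the generator of the subgroup of $\widehat G$ of order $p^m$.

\begin{construction}\label{con:y}
The $p$th power map $S^{L_1}\to S^2$ desuspends to a map $\pi\colon S^{L_1-2}\to S^0$. Let $\iota\colon S^0\to Y$ be its cofiber. For every proper subgroup $H$, the spectrum $\Phi^HY$ is the mod $p$ Moore spectrum. The composite $a_{L_1}\pi$ lies in $\pi_{-2}S_G=0$, so there is a map $\rho\colon Y\to S^{L_1}$ with $\rho\iota=a_{L_1}$.
\tqed
\end{construction}

\begin{prop}\label{prop:selfmap}
For each $C\subset\widehat G$, there is a map $z_C\colon S^{\gamma_C}\otimes Y\to Y$ with $a_{U_C}z_C=g_C\otimes Y$.
\end{prop}
\begin{proof}
Let $|C|=p^m$. If $m=n$, then $U_C=0$ and there is nothing to prove. Otherwise $U_C\sim U$, where $U=pL_{m+1}$ if $m\geq1$ and $U=(p-1)L_1$ if $m=0$. We must show that $g_C\otimes Y$ is null on $S(U)_+$.

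All the data are pulled back from the circle group $\bbT$ along $L_{m+1}\colon G\to\bbT$. Indeed, let $L$ be the tautological character of $\bbT$. Then $\pi$ comes from the power map $S^\beta\to S^0$, where $\beta=L^{p^m}-L^{p^{m+1}}$, and $g_C$ comes from $a_{L^p}$ if $m\geq1$. We work $\bbT$-equivariantly. The circle acts freely on $S(U)$, with quotient $B=\bbC P^{p-1}$ if $m\geq1$ and $B=\bbC P^{p-2}$ if $m=0$. So $\bbT$-maps $S(U)_+\otimes S^\xi\to S^0$ are cohomotopy classes of the Thom spectrum $B^\xi$. Recall that the only nonzero $p$-local stem in degrees $1,\ldots,2p-2$ is $\pi_{2p-3}=\bbZ/p$, which is detected by $P^1$.

The cells of $B^\beta$ lie in even dimensions from $0$ to at most $2p-2$. Restriction to the bottom cell is therefore an injection $\pi^0(B^\beta)\to\bbZ_{(p)}$, and it is surjective if $P^1$ kills the Thom class. This holds for dimension reasons if $m=0$. It holds for $m\geq1$ because both line bundles in $\beta$ are $p$th powers. Hence, over $S(U)$, the map $\pi$ is $p$ times an equivalence. It follows that
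\[
S(U)_+\otimes Y\simeq S(U)_+\otimes S/p.
\]
As $p$ is odd, it annihilates the identity of this spectrum. This settles the case $m=0$.

For $m\geq1$, the cells of $B^{-L^p}$ lie in even dimensions from $-2$ to $2p-4$. So the Hurewicz map $\pi^0(B^{-L^p})\to H^2(B;\bbZ_{(p)})$ is an isomorphism. It sends $a_{L^p}$ to $pc_1(L)$. Thus $a_{L^p}$ is divisible by $p$ on $S(U)_+$, and becomes null there after tensoring with $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
First suppose that $n\geq1$ and $|\alpha^G|=0$. Apply Lemma \ref{lem:coordinates} to $\alpha+L_1$, with $s=\mu(\alpha)$. We have $\lambda_C(L_1)=\frac1{p-1}$ for $C\neq1$, so every $k_C$ is nonnegative. We may thus form
\[
y=\rho\circ\prod_Cz_C^{k_C}\circ\iota\in\pi_\alpha S_G,
\]
composing in any order. Euler classes of nontrivial characters become the identity on $G$-geometric fixed points. Hence $\Phi^Gz_1=p$ and $\Phi^Gz_C=1$ for $C\neq1$, and so $\Phi^Gy=p^{\mu(\alpha)}$. For a proper subgroup $H$, the map $\Phi^Hy$ factors through a Moore spectrum, so all other degrees of $y$ vanish.

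For general $\alpha$, carry out this construction for each $H\in\cZ(\alpha)$, using the identity map if $H$ is trivial, and transfer to $G$. This produces the subgroup in the statement.

To bound its index, filter the image of $\deg$ by the largest subgroup at which the degree is nonzero. By Lemma \ref{lem:lower}, the layer at $H$ is contained in $|G:H|p^{\mu(\res_H\alpha)-1}\bbZ$. For the smallest $H\in\cZ(\alpha)$, the second part of that lemma shows that the layer is exactly $|G:H|p^{\mu(\res_H\alpha)}\bbZ$. So the index divides $p^{r-1}$.
\end{proof}

\section{Abelian groups}

Fix an abelian $p$-group $G$ of rank $r\geq1$. For $H\subset G$, let $r(H)$ be the rank of $G/H$, and put $q_H=2(p^{r(H)}-1)$. In Subsection \ref{ssec:steep} we construct a finite $G$-spectrum with an Adams vanishing line of slope $1/q_H$ at each proper subgroup $H$. In Subsection \ref{ssec:divide} we use it to divide self maps by Euler classes. The last two subsections prove Theorem \ref{thm:abelian} and Proposition \ref{prop:sharp}.

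\subsection{Vanishing lines}\label{ssec:steep}

Write $\bbF=H\bbF_p$, let $I$ be the fiber of $S\to\bbF$, and let $I^\bullet$ be the tower of its tensor powers. Unless stated otherwise, we regard $\Phi^HX$ as a Borel $G/H$-spectrum. We put $X_{[H]}=(\Phi^HX)_{hG/H}$.

\begin{defn}
A finite $G$-spectrum $X$ is \emph{steep} if there is an integer $c\geq1$ with the following property. For every proper subgroup $H$, every $s\geq0$, and every finite $G$-spectrum $Z$ such that $\Phi^HZ$ is $(c-sq_H)$-connective, the map
\[
\pi_0\bigl(I^{s+c}\otimes(X\otimes Z)_{[H]}\bigr)\to\pi_0\bigl(I^s\otimes(X\otimes Z)_{[H]}\bigr)
\]
is zero.
\tqed
\end{defn}

Steep spectra form a thick tensor ideal, as in \cite{HPS}. Closure under retracts is clear. A finite tensor factor can be absorbed into $Z$ after increasing $c$. For a cofiber sequence, a diagram chase shows that the sum of the constants for the outer terms works for the middle term.

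We need two instances of Smith's construction. Let $\cA(r)\subset\cA$ be generated by the Bockstein and $P^1,\ldots,P^{p^{r-1}}$, and let $E(r)\subset\cA(r)$ be the exterior algebra on $Q_0,\ldots,Q_r$.

\begin{lemma}\label{lem:even}
There is a nonzero finite spectrum $F$, with cells in nonnegative even dimensions, such that $H^*F$ is free over $\cA(r)/\!/E(r)$.
\end{lemma}
\begin{proof}
Let $V=H^*\bbC P^{p^r}$, of dimension $m=p^r+1$. The dual of $\cA(r)/\!/E(r)$ is $\bbF_p[\xi_1,\ldots,\xi_r]/(\xi_i^{p^{r+1-i}})$. The coaction $x\mapsto\sum\xi_ix^{p^i}$ embeds the corresponding unipotent group scheme in the $r$th Frobenius kernel of $GL(V)$. The Steinberg module of highest weight $(p^r-1)(m-1,\ldots,1,0)$ is projective over that kernel \cite[II.10.2]{Jan}, and is therefore free over $\cA(r)/\!/E(r)$.

This module is tilting and its highest weight is a $p$-regular partition, so it is a summand of some $V^{\otimes l}$ \cite{BK}. The map $\bbF_p[\Sigma_l]\to\operatorname{End}_{GL(V)}(V^{\otimes l})$ is surjective \cite{dCP} and $\bbZ_{(p)}[\Sigma_l]$ is semiperfect. So the summand is cut out by an idempotent of $\bbZ_{(p)}[\Sigma_l]$. Let $F$ be the corresponding summand of $(\Sigma^\infty_+\bbC P^{p^r})^{\otimes l}$.
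\end{proof}

\begin{lemma}\label{lem:schur}
There are an integer $l$ and an idempotent $e\in\bbZ_{(p)}[\Sigma_l]$ with the following property. If $V$ is a graded $\bbF_p$-vector space whose even and odd parts both have dimension $a$, then $eV^{\otimes l}$ is nonzero for $a=p^r$ and zero for $a\leq p^{r-1}$.
\end{lemma}
\begin{proof}
Let $m=p^r+1$, and let $\tau$ be the partition $(p-1)(m,m-1,\ldots,1)$ of an integer $l$. A box with arm length $(p-1)u+w$, where $0\leq w\leq p-2$, has leg length $u$ and hook length $pu+w+1$. All hook lengths are thus prime to $p$, so the Young symmetrizer of $\tau$ normalizes to an idempotent $e\in\bbZ_{(p)}[\Sigma_l]$.

Lifting $V$ to a free $\bbZ_{(p)}$-module shows that $\dim eV^{\otimes l}$ can be computed in characteristic zero. By the hook theorem of Berele and Regev \cite{BR}, it is nonzero exactly when $\tau_{a+1}=(p-1)(m-a)$ is at most $a$. Both claims follow.
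\end{proof}

\begin{prop}\label{prop:steep}
There is a steep $G$-spectrum $X_0$ such that $\Phi^HX_0$ has type at most $r(H)$ for every $H\subset G$.
\end{prop}
\begin{proof}
Let $P$ be the sum of the $p^r$ characters $\psi$ with $\psi^p=1$, and let $T$ be the quotient of $S(P)$ by the scalar $p$th roots of unity. Put
\[
X_1=e(\Sigma^\infty_+T)^{\otimes l},\qquad X_0=X_1\otimes F,
\]
with $e$ and $l$ as in Lemma \ref{lem:schur} and trivial action on $F$. Then $\Phi^HX_1=e(\Sigma^\infty_+T^H)^{\otimes l}$.

Write $k=r(H)$. The components of $T^H$ correspond to the $H$-isotypic summands of $P$. There are $p^{r-k}$ of them, and each is $G$-homeomorphic to the lens space of $P^H$, with cohomology $\Lambda(u)\otimes\bbF_p[x]/(x^{p^k})$. Thus $H^*T^H$ has even and odd dimension $p^r$, and $H^*\Phi^HX_1\neq0$. For $k\geq1$, the Atiyah--Hirzebruch spectral sequence for $K(k)^*T^H$ collapses, since the components have dimension $2p^k-1$. For $k=0$, the components are circles. These properties pass to tensor powers and retracts, so $\Phi^HX_0$ has type at most $k$.

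Now let $H$ be proper, and put $d=q_H+1=|Q_k|$ and $B=H^*\Phi^HX_0$. We claim that
\begin{equation}\label{eq:line}
\Ext_\cA^{s,t}(B,\bbF_p)=0\qquad\text{for }t<sd.
\end{equation}
For $i<k$ we have $Q_i(ux^a)=x^{a+p^i}$, so the $Q_i$-homology of $H^*T^H$ has even and odd dimension $p^{r-k+i}\leq p^{r-1}$. By the K\"unneth theorem and Lemma \ref{lem:schur}, the module $B_1=H^*\Phi^HX_1$ is $Q_i$-acyclic. It is therefore free over the exterior algebra on $Q_0,\ldots,Q_{k-1}$ \cite{AM}. By change of rings, $\Ext^{s,t}_{E(r)}(B_1,\bbF_p)=0$ for $t<sd$.

By Lemma \ref{lem:even}, $B$ is a sum of nonnegative shifts of $\cA(r)\otimes_{E(r)}B_1$ as an $\cA(r)$-module. So \eqref{eq:line} holds with $\cA(r)$ in place of $\cA$. The kernel of $\cA\otimes_{\cA(r)}B\to B$ is filtered by shifts $\Sigma^iB$ with $i\geq2p^r(p-1)\geq d$. The long exact sequence and induction on $s$ now give \eqref{eq:line}.

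The classes $u$ and $x$ extend to the Borel construction of $T^H$, because the covering which defines them is equivariant. It follows that $H^*((X_0)_{[H]})\to B$ is surjective. Let $Z$ be finite with $\Phi^HZ$ being $b$-connective. By the Leray--Hirsch theorem,
\[
H^*((X_0\otimes Z)_{[H]})\cong H^*((X_0)_{[H]})\otimes_{H^*B(G/H)}H^*(Z_{[H]}),
\]
where the first factor is free over $H^*B(G/H)$ on lifts of a basis of $B$. Filtering the second factor by degree gives a filtration by $\cA$-modules whose quotients are sums of shifts $\Sigma^iB$ with $i\geq b$.

Suppose that $b\geq1-sq_H$. By \eqref{eq:line}, the Adams $E_2$-page of $(X_0\otimes Z)_{[H]}$ then vanishes in stem zero and filtrations at least $s$. The image of $\pi_0(I^{s+1}\otimes(X_0\otimes Z)_{[H]})$ in $\pi_0(I^s\otimes(X_0\otimes Z)_{[H]})$ therefore consists of elements of infinite Adams filtration. These vanish, as the spectra are bounded below and of finite type. So $X_0$ is steep, with $c=1$.
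\end{proof}

\subsection{Dividing by Euler classes}\label{ssec:divide}

In this subsection, let $N\subset G$ have cyclic quotient, and let $W$ be the sum of the characters which are nontrivial on $N$. Let $Y$ be any finite $G$-spectrum such that $\Phi^HY$ is rationally trivial for $N\subset H\subsetneq G$.

\begin{lemma}\label{lem:factor}
For some $m$, the map $a_W^m\colon Y\to S^{mW}\otimes Y$ factors through a steep spectrum.
\end{lemma}
\begin{proof}
Here we regard $\Phi^N$ as taking values in genuine $G/N$-spectra. By Balmer and Sanders \cite{BS}, the thick tensor ideal generated by a finite equivariant spectrum consists of the finite spectra whose geometric fixed points have at least the same type at every subgroup. So $\Phi^NY$ lies in the ideal generated by $\Phi^NX_0$.

Let $K$ be the fiber of $S\to X_0\otimes DX_0$. The map $K\to S$ becomes null after tensoring with $X_0$, and the objects on which some tensor power of a given map is null form a thick tensor ideal. Hence $K^{\otimes i}\otimes Y\to Y$ is null after applying $\Phi^N$, for some $i$. Applying $\Phi^N$ amounts to inverting $a_W$, so by compactness this map is killed by some $a_W^m$. Therefore $a_W^m$ factors through the cofiber of $K^{\otimes i}\otimes Y\to Y$. That cofiber lies in the ideal generated by $X_0$, and so is steep.
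\end{proof}

\begin{prop}\label{prop:divide}
Let $U$ be a complex representation with $U^N=0$, and let $g\colon S^\beta\otimes Y\to Y$ be a map. Suppose that for every $H$ with $U^H\neq0$,
\begin{enumerate}
\item the composite of $\Phi^Hg$ with $\Phi^HY\to\bbF\otimes\Phi^HY$ is null as a map of Borel $G/H$-spectra, and
\item $|\beta^H|+|U^H|\leq q_H$.
\end{enumerate}
Then there is an integer $m$ such that $a_W^mg^k$ is divisible by $a_U^k$ for all $k\geq0$.
\end{prop}
\begin{proof}
Let $\cH=\{H:U^H\neq0\}$, and let $t$ be its cardinality. Every $H\in\cH$ is proper and satisfies $W^H\neq0$.

We begin by constructing a tower in which $g$ has positive filtration. The functor $\Phi^H$ to Borel $G/H$-spectra is symmetric monoidal and has a right adjoint. Let $R_H$ be the value of this adjoint on $\bbF$ with trivial action. Put $R=\prod_{H\in\cH}R_H$, and let $\cI$ be the fiber of $S\to R$. By (1) and the dualizability of $Y$, the map $g$ lifts to $\cI\otimes Y$. Hence $g^k$ lifts to $\cI^k\otimes Y$.

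The ring $R$ is an algebra over the inflation of $\bbF$. For $H\in\cH$, the counit $\Phi^HR_H\to\bbF$ provides a retraction of $\bbF\to\Phi^HR$. Therefore $\Phi^H\cI\simeq I\oplus I'$ as Borel spectra over $S$, where $I'$ is an $\bbF$-module and $I'\to S$ is null. The map $I\to S$ becomes null after tensoring with any $\bbF$-module. Expanding tensor powers, we conclude that
\begin{equation}\label{eq:split}
\Phi^H\cI^\bullet\simeq I^\bullet\oplus(\text{a tower whose transition maps are null}).
\end{equation}

By Lemma \ref{lem:factor}, some $a_W^{m_1}$ factors through a map $Y\to X$ with $X$ steep, say with constant $c$. For an integer $m_2$ to be chosen, put
\[
Z_k=D(S(kU)_+\otimes S^{k\beta-m_2W}\otimes Y).
\]
The composite
\[
S(kU)_+\otimes S^{k\beta-m_2W}\otimes Y\xrightarrow{a_W^{m_2}}S^{k\beta}\otimes Y\xrightarrow{g^k}Y\to X
\]
is an element $\xi_k\in\pi_0^G(X\otimes Z_k)$ which lifts to $\pi_0^G(\cI^k\otimes X\otimes Z_k)$. It suffices to show that $\xi_k=0$ for all $k$, for then $m=m_1+m_2$ works.

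For $H\notin\cH$ we have $\Phi^HZ_k=0$. Let $d$ bound the dimensions of the cells of all the spectra $\Phi^HY$. For $H\in\cH$, condition (2) shows that $\Phi^HZ_k$ is $(2m_2-d-kq_H)$-connective. Choose $m_2$ so that $2m_2\geq d+c+2tc(p^r-1)$. Then $\Phi^HZ_k$ is $(c-sq_H)$-connective for all $s\geq k-tc$. By steepness and \eqref{eq:split}, the map
\[
\pi_0(\cI^{s+c}\otimes X\otimes Z_k)_{[H]}\to\pi_0(\cI^s\otimes X\otimes Z_k)_{[H]}
\]
is zero for all such $s\geq0$.

The $G$-fixed points of any $G$-spectrum have a natural finite filtration by isotropy, with layers $(-)_{[H]}$. In our case at most $t$ layers are nonzero. Moving $c$ steps down the tower for each layer shows that
\[
\pi_0^G(\cI^k\otimes X\otimes Z_k)\to\pi_0^G(\cI^{k-tc}\otimes X\otimes Z_k)
\]
is zero when $k\geq tc$. So $\xi_k=0$ for these $k$. Finally, $U$ embeds in a multiple of $W$, so after increasing $m_2$ the class $a_W^{m_2}$ is itself divisible by $a_U^k$ for all $k<tc$.
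\end{proof}

\subsection{The exact degree}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
The lower bounds in both parts follow from Lemma \ref{lem:basic}(2) and Lemma \ref{lem:lower}, applied to the cyclic quotients of $G$.

For the upper bounds, fix a cyclic subgroup $C\subset\widehat G$ with common kernel $N$, and define $W$ as in Subsection \ref{ssec:divide}. If $C\neq1$, inflate $L_1$, $Y$, $\iota$, $\rho$, and the maps $z_D$ for $D\subset C$ from $G/N$, choosing the generators $\chi_D$ compatibly. If $C=1$, take $Y=S$, let $\iota$ and $\rho$ be the identity, and read $L_1$ as zero.

For each cyclic $D\subset\widehat G$, we apply Proposition \ref{prop:divide} with
\[
(g,U)=\begin{cases}(z_D,\ U_D-U_D^N)&C\neq1\text{ and }D\subset C,\\(g_D\otimes Y,\ U_D)&\text{otherwise}.\end{cases}
\]
In both cases $U^N=0$ and $\beta+U=\gamma_D$. Suppose $U^H\neq0$. Then $\chi_D$ has a $p$th root which is trivial on $H$, and hence exactly $p^{r(H)}$ such roots. It follows that $|\gamma_D^H|=q_H$, which is condition (2).

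For condition (1), note that $\Phi^Hg_D$ vanishes in mod $p$ Borel cohomology: it is either $p$, or the Euler class of the $p$th power of a character of $G/H$. This handles the second case. It also handles the first case when $H$ fixes no nonzero vector in $U_D^N$, for then $\Phi^Hz_D=\Phi^H(g_D\otimes Y)$. Otherwise $H$ acts trivially on all of $U_D^N$ and on $L_1$. Then $\Phi^HY$ is a Moore spectrum with cells in dimensions $0$ and $1$, and $|\beta^H|=2p-2$. The map in condition (1) has $(2p-2)$-connective source and $1$-truncated target, so it is null.

We obtain an integer $m$ and, for all $D$ and all $k\geq0$, maps
\[
w_{D,k}\colon S^{k\gamma_D-mW}\otimes Y\to Y
\]
such that $\Phi^Gw_{D,k}$ is $p^k$ if $D=1$ and the identity otherwise. Let $t$ be the number of cyclic subgroups of $\widehat G$, and put $\omega_C=L_1+tmW$. Suppose that an integer $s$ satisfies
\begin{equation}\label{eq:cone}
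s\geq\lambda_D(\alpha+\omega_C)\qquad\text{for all }D.
\end{equation}
By Lemma \ref{lem:coordinates}, we have $\alpha+\omega_C\sim\sum k_D\gamma_D$ with $k_D\geq0$ and $k_1=s$. The composite $\rho\circ\prod_Dw_{D,k_D}\circ\iota$ lies in $\pi_\alpha S_G$ and has degree $p^s$ on $G$-fixed points. So $v(\alpha)\leq s$.

Choose an integer $M\geq1$ with $M\geq\lambda_D(\omega_C)$ for all $C$ and $D$. Then \eqref{eq:cone} always holds for $s=\mu(\alpha)+M$, which proves (1). For (2), take $C$ as in the statement and $s=\mu(\alpha)$. For $D\neq C$, we have $\lambda_D(\alpha+\omega_C)\leq\lambda_C(\alpha)\leq s$. For $D=C$, we have $\lambda_C(W)=0$, so \eqref{eq:cone} holds by the definition of $\mu$.
\end{proof}

\subsection{Failure of the formula}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1): Suppose that $y\in\pi_VS_G$ has $\Phi^Gy=9$, and let $H=\ker\chi_1$. By Theorem \ref{thm:cyclic}, we have $v_{G/H}(4\chi_1)=3$. So $\Phi^Hy\in\pi_{3\chi_1}S_{G/H}$ is not divisible by $a_{\chi_1}$, and restricts nontrivially to $S(\chi_1)_+$.

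Choose a complement to $H$ in $G$. It acts freely on the circle $S(\chi_1)$, and its generator acts on $S^V$ by a map $H$-equivariantly homotopic to the identity. Therefore
\[
[S(\chi_1)_+\otimes S^V,S^0]^G\cong\pi_VS_H\oplus\pi_{V+1}S_H,
\]
compatibly with the map $\Phi^H$ to $\pi_6S\oplus\pi_7S$. At the prime $3$, we have $\pi_6S=0$ and $\pi_7S=\bbZ/3\{\alpha_2\}$. As $\res_HV\sim6+9L$ for a faithful character $L$ of $H$, we find that $\alpha_2$ lies in the image of $\Phi^H\colon\pi_{7+9L}S_H\to\pi_7S$.

This says that the Mahowald invariant of $\alpha_2$ lies in stem at least $25$; see \cite[\S2.5]{BHZ}. But at the prime $3$ that invariant is $\pm\beta_1^2\alpha_1$, in stem $23$ \cite{Beh}. This is a contradiction.

(2): The first claim is clear. By Lemma \ref{lem:basic}(1), it suffices to show that the nondecreasing sequence $v(kV)$ is unbounded. Suppose instead that for some $c$ and all $k$ there are $y_k\in\pi_{kV}S_G$ with $\Phi^Gy_k=p^c$. Let $x\in A(G)$ have mark $|G|$ at $G$ and mark zero elsewhere. Comparing marks gives $p^cx=xa_{kV}y_k$, so $p^cx$ vanishes on $S(kV)_+$ for every $k$. Each skeleton of $EG$ maps equivariantly to some $S(kV)$, so $p^cx$ vanishes on every skeleton. This contradicts the Segal conjecture \cite{Car}, which implies that $A(G)\to\lim_k\pi^0(BG^{(k)})$ is injective for a $p$-group.
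\end{proof}

\end{document}
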